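\documentclass[a4paper,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Ai{\mathrm{Ai}}
\def\spec{\mathrm{sp}}

\begin{document}

\title{Quantized velocities and anomalous fronts for free fermions with arbitrary initial patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the light-cone velocity of the free-fermion chain after a quench from any state, periodic or not, whose two-point function decays exponentially. For occupation-number states this velocity is quantized. In units where its maximum is $2$, the values that occur are exactly $0$, $2$ and $2\cos(\pi/h)$ with $h$ a composite integer, and every state below the maximum is a perfect crystal. We also show that the $t^{-1/3}$ decay along a light-cone, known from periodic states, belongs to a continuous family of laws governed by the diffraction measure of the pattern. The Thue--Morse state has a dense set of cones with exponent $1-\frac13\log_23$. The Fibonacci state has cones with every exponent $\gamma\in[1/3,1/2)$, and their velocities form a set of Hausdorff dimension $(3\gamma-1)/2$.
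\end{abstract}

\maketitle

\section{Introduction}

The Lieb--Robinson bound \cite{LR} limits the speed of correlations in terms of the Hamiltonian alone. The speed observed after a quench, usually explained by the emission of quasiparticles \cite{CC}, can be smaller and can depend on the initial state \cite{Bonnes}. Najafi, Rajabpour and Viti \cite{NRV} showed that this happens even for free fermions. For a crystal with one particle every $P$ sites they found the velocity $2$ for even $P$ and $2\cos(\pi/2P)$ for odd $P$. They also obtained $\sqrt2$ for the pattern $1100$, and described fronts by Airy functions. Singha Roy, Ram\'irez, Santalla, Sierra and Rodr\'iguez-Laguna \cite{SR} identified the general mechanism. If the form factor, that is, the correlation matrix in momentum space, is concentrated on a few straight lines, then a line with momentum shift $\alpha$ produces a cone with velocity $2\sin(\alpha/2)$. They verified this for crystals, valence bond states and rainbow states, and reported a $t^{-1/3}$ decay along the cones as a universal feature.

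Periodic states also underlie the multiplet picture of entanglement growth and its recent developments \cite{BTC,Gibbins,SA}. For states without periodicity, the Fourier content of the initial correlations has been used to control the relaxation of local observables \cite{Gluza,MS}. Anomalous spreading has been studied for quasiperiodic \emph{Hamiltonians} \cite{Igloi,Damanik}, where power laws are known to reflect fractal spectral measures \cite{KPG}. To our knowledge, these works leave open which states have a slow light-cone, which velocities are possible, and what replaces the $t^{-1/3}$ law when the form factor is not a finite set of lines.

In this article we answer these questions for the Hamiltonian of Ref.~\cite{SR}. We obtain the exact velocity of every short-ranged state, with bounds on both sides of the cone (Theorem~\ref{th:v}). We classify the velocities of all occupation-number states (Theorem~\ref{th:q}), with the help of a classical theorem of Szeg\H{o} and Helson. We then express the decay exponents through the diffraction measure (Theorem~\ref{th:d}), and compute their multifractal spectrum for the Fibonacci state (Theorem~\ref{th:f}).

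The article is organized as follows. Section~\ref{sec:model} introduces the model and the states. Section~\ref{sec:vel} deals with the velocities and Sec.~\ref{sec:decay} with the decay along the cones. Section~\ref{sec:concl} contains the conclusions. The longer estimates are given in three appendices.

\section{Model Hamiltonian and initial states}
\label{sec:model}

We work on the infinite chain, with
\beq
H=-\frac12\sum_{j\in\mathbb Z}\big(c_j^\dagger c_{j+1}+\text{h.c.}\big),\qquad \varepsilon_k=-\cos k,
\eeq
and study $C_{j,j'}(t)=\langle c_j^\dagger(t)c_{j'}(t)\rangle$. For a number-conserving Gaussian state, $-|C_{j,j'}|^2$ is the connected density correlator at $j\ne j'$. Velocities refer to the growth of the separation $x=j'-j$, so their maximum is $2$. The letters $B$ and $b$ denote positive constants that may change from line to line and never depend on $j$, $x$ or $t$. We write $f\asymp g$ for $bg\le f\le Bg$.

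The \emph{pattern} of the initial state is the family of diagonals $a_r(j)=C_{j,j+r}(0)$. We call the state \emph{short-ranged} if, for some $\kappa>0$,
\beq
|a_r(j)|\le Be^{-\kappa|r|}.
\label{eq:short}
\eeq
The state need not be pure, Gaussian or periodic. Our main examples are the \emph{Fock states}, with arbitrary occupations $n_j\in\{0,1\}$ and $a_r(j)=n_j\delta_{r,0}$. These are the $\sigma^z$ product states of the XX chain. Valence bond states, which are products of factors $(c_l^\dagger+\eta\,c_{l'}^\dagger)/\sqrt2$ over disjoint bonds, are short-ranged when the bond lengths are bounded. Rainbow states are not, but they will be mapped exactly to Fock states.

For a bounded sequence $a$, the series $\hat a(\alpha)=\sum_ja(j)e^{-ij\alpha}$ defines a distribution on the circle. Its support is the \emph{spectrum} $\spec(a)$. For periodic $a$ this is the set of frequencies with nonzero Fourier coefficient. The form factor is
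\beq
F_{k,k'}=\sum_{l,l'}e^{i(lk-l'k')}C_{l,l'}(0)=\sum_re^{-irk'}\hat a_r(k'-k),
\label{eq:ff}
\eeq
so it lives on the lines $k'-k\in\Sigma$, where
\beq
\Sigma=\text{closure of }\bigcup_r\spec(a_r).
\eeq
This set may be finite, a Cantor set or the whole circle.

We will use one standard fact. Let $\hat\phi$ and $\chi$ be smooth functions on the circle, with $\chi=1$ near $\spec(a)$. Then $\widehat{\phi*a}=\chi\hat\phi\,\hat a$. The $C^1$ norm of a function controls the $\ell^1$ norm of its Fourier coefficients, so
\beq
\|\phi*a\|_\infty\le B\,\|\chi\hat\phi\|_{C^1}\|a\|_\infty .
\label{eq:mult}
\eeq

\section{From spatial patterns to light-cone velocities}
\label{sec:vel}

\subsection{Evolution of the correlation matrix}

The Heisenberg operators are $c_j(t)=\sum_lU_{j-l}c_l$, with $U_m=\int\frac{dk}{2\pi}e^{ikm+it\cos k}=i^mJ_m(t)$. Therefore
\beq
C_{j,j+x}(t)=\sum_r\big(K_{x-r,t}*a_r\big)(j),\qquad K_{y,t}(m)=U_m^*U_{m+y}.
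\label{eq:evol}
\eeq
The Fourier transform of the kernel is $\int\frac{dk}{2\pi}e^{iky+it[\cos k-\cos(k-\alpha)]}$. Shifting $k$ by $\alpha/2$ and using $J_y(z)=\int\frac{dk}{2\pi}e^{iyk-iz\sin k}$, we find
\beq
\hat K_{y,t}(\alpha)=e^{i\alpha y/2}J_y(ut),\qquad u=u(\alpha)=2\sin(\alpha/2).
\label{eq:kernel}
\eeq
This is Graf's addition formula, and it contains the mechanism of Refs.~\cite{NRV,SR}. Unless stated otherwise we take $\alpha\in[0,2\pi)$, so that $u\ge0$.

\subsection{Dimers and rainbows}

A single line of the form factor, $a_r(j)=f_re^{i\alpha j}$, evolves into
\beq
C_{j,j+x}(t)=e^{i\alpha(j+x/2)}\sum_rf_re^{-i\alpha r/2}J_{x-r}(ut).
\label{eq:line}
\eeq
For the dimer state the only line with $u\neq0$ has $\alpha=\pi$ and $f_{\pm1}=\mp1/4$. This gives $|C_{j,j+x}|=\frac14|J_{x-1}(2t)+J_{x+1}(2t)|$ for $x>1$, as in Ref.~\cite{SR}.

Consider next a rainbow state with arbitrary signs, in which sites $j$ and $1-j$ share a bond of sign $\eta_j=\eta_{1-j}=\pm1$. Its correlation matrix is $C^R_{j,j'}(0)=\frac12(\delta_{j,j'}+\eta_j\delta_{j',1-j})$. Since $U_{-m}=U_m$,
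\beq
C^R_{j,1-j'}(t)-\tfrac12\delta_{j,1-j'}=\tfrac12\sum_lU_{j-l}^*U_{j'-l}\,\eta_l=C_{j,j'}(t)-\tfrac12\delta_{j,j'},
\eeq
where $C$ belongs to the Fock state $n_j=(1+\eta_j)/2$. The bounds and the restrictions on velocities proved below for Fock states thus apply to all rainbows, with distances measured from the antidiagonal. The frozen rainbow of Ref.~\cite{SR} corresponds to the filled chain, and the alternating one to a N\'eel state with one defect.

\subsection{The exact velocity}

We define
\beq
v_*=\max_{\alpha\in\Sigma}\,2\sin(\alpha/2),
\eeq
with $v_*=0$ for the vacuum. The next result shows that $v_*$ is the edge of the outermost light-cone, whatever the nature of $\Sigma$.

\begin{theorem}\label{th:v}
Let the initial state be short-ranged.

(a) If $v>v_*$, then $|C_{j,j+x}(t)|\le Be^{-b|x|}$ for all $j$, all $t\ge0$ and all $|x|\ge vt$.

(b) If $v_*>0$, $0\le v\le v_*$ and $\delta>0$, then for all large $t$
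\beq
\sup_j\ \max_{|x-vt|\le\delta t}|C_{j,j+x}(t)|\ge b/t .
\eeq
\end{theorem}

\begin{proof}
Take $v_*<w<v$ and a smooth $\chi$ that equals $1$ near $\Sigma$ and vanishes where $u>w$. Moving the contour in the integral for $J_y$ by $\pm is$ gives
\beq
|J_y(z)|\le e^{-s|y|+|z|\sinh s}\qquad(s\ge0,\ z\in\mathbb R).
\label{eq:exp}
\eeq
Together with Eq.~\eqref{eq:kernel} and $2J_y'=J_{y-1}-J_{y+1}$, this yields $\|\chi\hat K_{y,t}\|_{C^1}\le B(1+t+|y|)e^{-s|y|+wt\sinh s}$. For $s<\kappa$, Eqs.~\eqref{eq:short}, \eqref{eq:mult} and \eqref{eq:evol} then give
\beq
|C_{j,j+x}(t)|\le B(1+t+|x|)\,e^{-s|x|+wt\sinh s}.
\eeq
Choosing $s$ so small that $w\sinh s<vs$ proves (a). Part (b) is proved in Appendix~\ref{app:lower}, by means of a conserved quantity that travels at velocity $v$.
\end{proof}

\subsection{Quantization of the velocity}

The formula $2\sin(\alpha/2)$ suggests that a suitable pattern can produce any velocity. For discrete patterns this is false.

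\begin{theorem}\label{th:q}
Let the initial state be short-ranged, and let $C(0)$ have finitely many distinct entries.

(a) If $v_*<2$, the pattern is exactly periodic.

(b) If the entries are rational, then $v_*=2$ or $v_*=2\cos(\pi/h)$ for an integer $h\ge2$.

(c) The set of velocities of all Fock states is exactly
\beq
\mathcal V=\{0,2\}\cup\{2\cos(\pi/h):\ h=4,6,8,9,10,12,\dots\text{ composite}\}.
\label{eq:V}
\eeq
For each $v<2$, only finitely many Fock states have $v_*\le v$.
\end{theorem}

\begin{proof}
(a) By Eq.~\eqref{eq:short} only finitely many $a_r$ are nonzero. The Szeg\H{o}--Helson theorem states that a two-sided sequence with finitely many values, whose spectrum is not the whole circle, is periodic (Ref.~\cite{Helson}; see also Sec.~3 of Ref.~\cite{BSW}). If $v_*<2$ then $\pi\notin\Sigma$, so the theorem applies to every $a_r$.

(b) Assume $v_*<2$ and let $P$ be a period. The frequency $\alpha\in 2\pi\mathbb Z/P$ belongs to $\spec(a_r)$ if and only if the rational polynomial $\sum_{j=0}^{P-1}a_r(j)z^j$ is nonzero at $z=e^{-i\alpha}$. Cyclotomic polynomials are irreducible over $\mathbb Q$, a fact used in a similar way in Ref.~\cite{BNS}. Hence $\Sigma$ is a union of complete sets
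\beq
\Sigma_q=\{2\pi m/q:\ \gcd(m,q)=1\},\qquad q\ne2 .
\eeq
A numerator closest to $q/2$ is $(q-1)/2$ for odd $q$, $q/2-1$ for $4\mid q$, and $q/2-2$ otherwise. It follows that
\beq
\max_{\Sigma_q}u=2\cos\frac{\pi}{h(q)},\qquad
h(q)=\begin{cases}2q,&q\text{ odd},\\ q,&q\equiv0\pmod 4,\\ q/2,&q\equiv2\pmod 4.\end{cases}
\label{eq:h}
\eeq
So $v_*=2\cos(\pi/h)$, where $h$ is the largest $h(q)$ present. The map $q\mapsto h(q)$ is a bijection onto the integers $h\ge2$.

(c) A bound $v_*\le v<2$ allows only finitely many $q$, and their least common multiple is a period. This gives the finiteness statement. The filled chain has $v_*=0$, which is the case $h=2$, and the N\'eel state has $v_*=2$. It remains to exclude the odd primes and to realize all composite $h$.

Suppose that $h=p$ is an odd prime. Then $q=2p$ is present. No other multiple of $p$ is present, since it would have $h(q)>p$. We can thus write $n=f+g$ with $f$ and $g$ real, where $g\ne0$ has spectrum $\Sigma_{2p}$, and $f$ has an even period $Q$ coprime to $p$ and no component at $\alpha=\pi$. The sequence $g$ obeys $g(j+p)=-g(j)$, and it sums to zero over the $p$ even residues modulo $2p$, as well as over the odd ones. Hence $g$ takes at least two values on each of the two sublattices.

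On a given sublattice, $g$ depends only on $j\bmod p$, which is independent of $j\bmod Q$ by the Chinese remainder theorem. Every value of $f$ therefore occurs there together with every value of $g$. If $f$ took two values, $n$ would take at least three. So $f$ is constant on each sublattice, and, having no component at $\pi$, it is constant. Now $n_j+n_{j+p}=2f$ and $n$ is not constant, which forces $f=1/2$ and $g=\pm1/2$. An odd number of terms $\pm1/2$ cannot sum to zero, and we have a contradiction.

The composite values are realized as follows.
\begin{itemize}
\item If $h=2P$ with $P\ge3$ odd, place one particle every $P$ sites. The denominators present are the divisors of $P$.
\item If $4\mid h$, alternate $h/2$ filled and $h/2$ empty sites. The nonzero frequencies are $2\pi m/h$ with $m$ odd. Their denominators are multiples of $4$ that divide $h$, and $q=h$ is among them.
\item If $h=h_1h_2$ with $h_1,h_2\ge3$ odd, use period $2h$ and fill the sites $\ell h_1$ and $\ell h_1+1$ for $0\le\ell<h_2$. Then
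\beq
\sum_{j=0}^{2h-1}n_jz^j=(1+z)\,\frac{z^h-1}{z^{h_1}-1}.
\eeq
This vanishes at $z=-1$ and at the primitive $h$-th roots of unity, but not at the primitive $2h$-th roots. Apart from $2$, $h$ and $2h$, a divisor $q$ of $2h$ is either odd and at most $h/3$, or twice a proper divisor of $h$. In both cases $h(q)<h$.
\end{itemize}
In each construction Eq.~\eqref{eq:h} gives $v_*=2\cos(\pi/h)$.
\end{proof}

Thus no Fock state has a velocity strictly between $0$ and $\sqrt2$, and none has the velocity $2\cos(\pi/5)$ or $2\cos(\pi/7)$. Every aperiodic Fock state reaches the maximum. The values found in Ref.~\cite{NRV} correspond to $h=2P$ and $h=4$. The first odd value is $h=9$, realized by repeating $110110110\,000000000$. Parts (a) and (b) cover all valence bond states with bounded bonds and $\eta=\pm1$. For instance, the states of Ref.~\cite{SR} that alternate $\ell$ positive and $\ell$ negative dimers have $h=4\ell$.

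The discreteness of the pattern cannot be dropped. For $0<\zeta<\pi/2$, the pure state $\prod_\ell[\cos(\zeta\ell)c_{2\ell}^\dagger+\sin(\zeta\ell)c_{2\ell+1}^\dagger]|0\rangle$ has $\Sigma=\{0,\pm\zeta,\pi\pm\zeta\}$. Its velocity $2\cos(\zeta/2)$ takes every value in $(\sqrt2,2)$.

\section{Decay of correlations along the light-cones}
\label{sec:decay}

\subsection{Exponents from the diffraction measure}

Let $\mathbb M$ denote the average over $|j|\le N$, as $N\to\infty$. We now assume that the pattern has autocorrelations,
\beq
\mathbb M\big[a_r(j+m)\,a_{r'}(j)^*\big]=\int e^{im\alpha}\,d\mu_{rr'}(\alpha).
\label{eq:auto}
\eeq
This holds for periodic and quasiperiodic patterns, almost surely for stationary random ones, and always along a subsequence of $N$. The measures $\mu_{rr'}$ form a positive semidefinite matrix. By Eqs.~\eqref{eq:evol} and \eqref{eq:kernel}, the site-averaged squared correlator is
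\beq
G(x,t)\equiv\mathbb M\,|C_{j,j+x}(t)|^2=\sum_{r,r'}\int e^{-i\alpha(r-r')/2}J_{x-r}(ut)J_{x-r'}(ut)\,d\mu_{rr'} .
\label{eq:G}
\eeq
We define the \emph{velocity measure} $\nu$ on $[0,2]$ as the image under $\alpha\mapsto u$ of the positive measure $\sum_{r,r'}e^{-i\alpha(r-r')/2}d\mu_{rr'}$. By Eq.~\eqref{eq:ff}, it is the intensity of the form factor at $k'=-k=\alpha/2$, where the relative velocity of the two momenta is largest. For a Fock state it is the image of the ordinary diffraction measure $\mu=\mu_{00}$ of the occupations.

Let $\nu_v(\rho)=\nu([v-\rho,v+\rho])$. The lower local dimension of $\nu$ and the decay exponent along the ray $x=vt$ are
\beq
d(v)=\liminf_{\rho\to0}\frac{\log\nu_v(\rho)}{\log\rho},\qquad
\gamma(v)=\liminf_{x\to\infty}\frac{-\log G(x,x/v)^{1/2}}{\log x}.
\eeq
The exponent $1/2$ is that of an ordinary stationary point, so an exponent below $1/2$ signals a light-cone that stands out from the background.

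\begin{theorem}\label{th:d}
Let the state be short-ranged and satisfy Eq.~\eqref{eq:auto}, and let $0<v\le2$.

(a) As $x\to\infty$, $x^{2/3}G(x,x/v)\to2^{2/3}\Ai(0)^2\,\nu(\{v\})$. The $t^{-1/3}$ law thus holds, with nonzero amplitude, if and only if $\nu$ has an atom at $v$.

(b) In general,
\beq
\min\Big\{\gamma(v),\frac12\Big\}=\min\Big\{\frac{1+d(v)}3,\frac12\Big\}.
\eeq

(c) If $\nu_v(\rho)\asymp\rho^d$ for small $\rho$, with $d<1/2$, then $G(x,x/v)^{1/2}\asymp x^{-(1+d)/3}$.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:G} is the squared seminorm of the family of functions $\psi_r=e^{-i\alpha r/2}J_{x-r}(ut)$. This seminorm is at most $B\sum_re^{-\kappa|r|}\sup|\psi_r|$ for any family. By the triangle inequality and Eq.~\eqref{eq:B3}, we may replace every $J_{x-r}$ by $J_x$:
\beq
\big|G(x,x/v)^{1/2}-I(x)^{1/2}\big|\le Bx^{-1/2},\qquad I(x)=\int J_x(xu/v)^2\,d\nu(u).
\label{eq:GI}
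\eeq
Part (a) follows by dominated convergence from Eqs.~\eqref{eq:B1} and \eqref{eq:airy}. For large $x$, Eqs.~\eqref{eq:B1} and \eqref{eq:B2} give
\beq
b\,x^{-2/3}\,\nu_v(vx^{-2/3})\le I(x)\le\frac Bx\int\frac{d\nu(u)}{(|u-v|+x^{-2/3})^{1/2}} .
\eeq
Let $0\le d'<1/2$. If $\nu_v(\rho)\le B\rho^{d'}$ for all $\rho$, a sum over dyadic shells around $v$ gives $I(x)\le Bx^{-2(1+d')/3}$. If $\nu_v(\rho)\ge b\rho^{d'}$ for some small $\rho$, then $I(x)\ge bx^{-2(1+d')/3}$ at $x=\lfloor(v/\rho)^{3/2}\rfloor$. In both cases the error in Eq.~\eqref{eq:GI} is of lower order, which proves (c). The first hypothesis holds for $d'=0$ and for all $d'<d(v)$. The second holds along a sequence $\rho\to0$ for all $d'>d(v)$. This proves (b).
\end{proof}

The dimer state has $\nu(\{2\})=1/4$, and (a) reproduces the amplitude found in Ref.~\cite{SR}. Dimers with $\eta=i$ have $\nu(\{2\})=0$, although $v_*=2$. Indeed, Eq.~\eqref{eq:line} gives $|C_{j,j+x}|=\frac12|J_x'(2t)|$, which decays as $t^{-2/3}$ at $x=2t$.

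A single defect in a crystal raises $v_*$ to $2$, but it is invisible in $G$. The quantization nevertheless survives the average. For a Fock state, $G(x,t)=\int J_x(ut)^2d\nu(u)$ exactly. By Eq.~\eqref{eq:exp} it is exponentially small on rays faster than $\bar v=\max\operatorname{supp}\nu$. Equation~\eqref{eq:kernel} with $y=0$ gives
\beq
\sum_xG(x,t)e^{i\xi x/t}\to\int J_0(\xi u)\,d\nu(u)\qquad(t\to\infty).
\eeq
The limiting profile in $x/t$ is thus a mixture of arcsine laws on $[-u,u]$, and it extends precisely to $\bar v$.

\emph{The averaged velocity $\bar v$ also belongs to $\mathcal V$.} To see this, take a limit point of the empirical distributions of the translates of $n$. It is a stationary binary process with spectral measure $\mu$. If $\hat\phi$ is smooth and vanishes on $\operatorname{supp}\mu$, then $\phi*n$ has zero mean square. Almost every realization therefore has its spectrum inside $\operatorname{supp}\mu$ \cite{BSW}, and has $v_*\le\bar v$. If $\bar v<2$, Theorem~\ref{th:q} leaves only finitely many realizations, all periodic. Then $\mu$ is a convex combination of their diffraction measures, and $\bar v$ is the largest of their velocities.

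\subsection{The Thue--Morse state}

Let $n_j$ be the parity of the binary digit sum of $j\ge0$, and set $n_{-1-j}=n_j$. Its diffraction measure is $\frac14(\delta_0+\mu_{\rm TM})$. Here $\mu_{\rm TM}$ has no atoms, has full support, and is the weak limit of $P_N\,d\alpha/2\pi$, with $P_N(\alpha)=\prod_{\ell=0}^{N-1}(1-\cos2^\ell\alpha)$ \cite{BG}. By Theorem~\ref{th:d}(a), no cone obeys the $t^{-1/3}$ law.

The scaling of $\mu_{\rm TM}$ is well studied \cite{BGN}, and we derive the case that we need. The identity $P_{N+N'}(\alpha)=P_N(\alpha)P_{N'}(2^N\alpha)$ shows that, for an arc $\Gamma$ of radius $2^{-N}$,
\beq
\inf_\Gamma P_N\le\frac{2^N\mu_{\rm TM}(\Gamma)}{\mu_{\rm TM}(2^N\Gamma)}\le\sup_\Gamma P_N .
\eeq
Center $\Gamma$ at $2\pi m/(3\cdot2^s)$, with $3\nmid m$. The factors of $P_N$ with $\ell\ge s$ exceed $1$ on $\Gamma$ and equal $\frac32+O(2^{\ell-N})$. The first $s$ factors are bounded away from zero for large $N$. Moreover, $2^N\Gamma$ is an arc of radius $1$ around $\pm2\pi/3$. Hence $\mu_{\rm TM}(\Gamma)\asymp(3/4)^N$, so that $d=2-\log_23<1/2$. The map $u$ has nonzero derivative at the center of $\Gamma$, and $\mu_{\rm TM}$ is even. Theorem~\ref{th:d}(c) now gives
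\beq
G(x,x/v)^{1/2}\asymp x^{-(1-\frac13\log_23)}\qquad\text{for}\quad v=2\Big|\sin\frac{\pi m}{3\cdot2^s}\Big|,\quad 3\nmid m .
\eeq
These velocities are dense in $(0,2)$ and include $\sqrt3$. The exponent is approximately $0.472$.

\subsection{The Fibonacci state}

For quasicrystals no average over sites is needed. Let $\omega\in(0,1)$ be badly approximable, which means that $\|m\omega\|\ge b/m$ for all $m\ge1$, where $\|\cdot\|$ is the distance to the nearest integer. Fix any $\theta$, and set $n_j=1$ when the fractional part of $j\omega+\theta$ is less than $\omega$. The Fibonacci state has $\omega=(\sqrt5-1)/2$.

The Bragg peaks give the dense set of velocities $v_m=2|\sin\pi m\omega|$, $m\ge1$. By Eq.~\eqref{eq:line}, the two frequencies $\pm2\pi m\omega$ together contribute
\beq
A_m=i^x\,\frac{2\sin\pi m\omega}{\pi m}\,J_x(2t\sin\pi m\omega)\cos\varphi_m,\qquad
\varphi_m=2\pi m\Big[\theta+\Big(j+\frac{x-1}2\Big)\omega\Big]-\frac{\pi x}2 .
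\label{eq:Am}
\eeq
For a fixed site $j$ we define
\beq
\gamma_j(v)=\liminf_{x\to\infty}\frac{-\log|C_{j,j+x}(x/v)|}{\log x},\qquad
\lambda(v)=\limsup_{m\to\infty}\frac{-\log|v-v_m|}{\log m},
\eeq
with the convention $\lambda(v)=\infty$ if $v$ is one of the $v_m$.

\begin{theorem}\label{th:f}
Let $0<v<2$. For every site $j$ and every phase $\theta$ the following hold.

(a) If $v=v_m$, then $C_{j,j+x}(x/v)=A_m+O(x^{-1/2}\log x)$.

(b) For every $v$,
\beq
\min\Big\{\gamma_j(v),\frac12\Big\}=\frac13+\frac2{3\max\{\lambda(v),4\}} .
\eeq

(c) For each $\gamma\in[1/3,1/2)$, the set of velocities with $\gamma_j(v)=\gamma$ is dense in $(0,2)$, and
\beq
\dim_H\{v:\gamma_j(v)=\gamma\}=\frac{3\gamma-1}2 .
\eeq
\end{theorem}

The proof is in Appendix~\ref{app:fib}. The origin of the intermediate exponents is simple. The $m$-th cone has height of order $t^{-1/3}/m$ and width $t^{1/3}$. A ray with $|v-v_m|=m^{-\lambda}$ stays within that width until $t\approx m^{3\lambda/2}$, when the height is $t^{-1/3-2/(3\lambda)}$. This exceeds the background if $\lambda>4$.

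\section{Conclusions and further work}
\label{sec:concl}

The relation between form factors and light-cones proposed in Ref.~\cite{SR} extends to arbitrary short-ranged patterns. The support of the form factor fixes the velocity, and the local dimension of its intensity fixes the decay. Among discrete patterns, only crystals have a slow light-cone, and the velocities of Fock states form the set \eqref{eq:V}. The $t^{-1/3}$ law is the signature of a Bragg peak, and simple aperiodic product states display other exponents under the same clean Hamiltonian.

Some questions remain outside our analysis. We have not treated initial correlations with algebraic tails, such as those of the island-3 state of Ref.~\cite{SR}, nor the growth of entanglement. Theorems~\ref{th:d} and \ref{th:f} do not determine exponents above $1/2$, and the Thue--Morse exponent is established only for the site average. It would also be interesting to know whether any trace of the quantization survives interactions.

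\appendix

\section{Estimates for Bessel functions}
\label{app:bessel}

Let $x\ge1$ be an integer and $z>0$. Landau \cite{Landau} proved that $|J_x(z)|\le\min\{x^{-1/3},z^{-1/3}\}$, and that the second bound also holds for $x=0$. Krasikov \cite{Krasikov} proved that $|z^2-x^2+\frac14|^{1/4}|J_x(z)|<\sqrt{2/\pi}$. We use the first result for $|z-x|\le x^{1/3}$ and the second otherwise. For $u\ge0$ and $0<v\le2$ this gives
\beq
|J_x(xu/v)|\le Bx^{-1/2}\big(|u-v|+x^{-2/3}\big)^{-1/4}.
\label{eq:B1}
\eeq
Uniformly for bounded $s$ one has \cite{Olver}
\beq
x^{1/3}J_x(x+sx^{1/3})\to2^{1/3}\Ai(-2^{1/3}s).
\label{eq:airy}
\eeq
The limit is positive for $|s|\le1$, so for large $x$
\beq
J_x(xu/v)\ge bx^{-1/3}\qquad\text{if }|u-v|\le vx^{-2/3}.
\label{eq:B2}
\eeq

We also need, for every integer $r$,
\beq
\sup_{z\ge0}|J_{x-r}(z)-J_x(z)|\le B|r|\,x^{-1/2}.
\label{eq:B3}
\eeq
This is trivial for $|r|>x/2$. Otherwise, by telescoping, it suffices to bound
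\beq
J_{x+1}(z)-J_x(z)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,(e^{ik}-1)\,e^{i(xk-z\sin k)} .
\eeq
For $z\le x/2$, Eq.~\eqref{eq:exp} with $s=1$ shows that this is exponentially small. For $z>x/2$ we apply van der Corput's lemma \cite{Stein}. Where $|k|\ge3\pi/4$, the derivative of the phase is piecewise monotone and at least $z/\sqrt2$, so the contribution is $O(1/z)$. Split the rest into dyadic intervals $|k|\asymp2^{-\ell}$, $\ell\ge0$. On each of them the second derivative of the phase has modulus at least $bz2^{-\ell}$, while the amplitude and its variation are $O(2^{-\ell})$. The contribution is $O(2^{-\ell/2}z^{-1/2})$, and summing over $\ell$ proves the claim.

\section{Lower bound inside the light-cone}
\label{app:lower}

Here we prove Theorem~\ref{th:v}(b). Choose $\alpha_0\in\Sigma$ with $u(\alpha_0)=v_*$, and $k_0$ with $v_*\cos k_0=v$. Take open intervals $I\ni\alpha_0$ and $I'\ni k_0$, with $I\subset(0,2\pi)$, so small that $|u\cos k-v|<\delta/2$ on $I\times I'$. For smooth functions $\phi$ and $\psi$, compactly supported in $I$ and $I'$, define
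\beq
T_{j,x}(t)=\int\frac{d\alpha\,dk}{(2\pi)^2}\,\phi(\alpha)\psi(k)\,e^{i\Psi},\qquad
\Psi=-\alpha(j+x/2)-kx+ut\sin k .
\eeq
These coefficients decay rapidly in $j$ and $x$. By Eq.~\eqref{eq:kernel} and $\sum_yJ_y(z)e^{-iky}=e^{-iz\sin k}$, we have $\sum_{j,x}T_{j,x}(t)K_{x-r,t}(j-l)=T_{l,r}(0)$. Hence
\beq
\Lambda=\sum_{j,x}T_{j,x}(t)\,C_{j,j+x}(t)
\eeq
does not depend on $t$.

We first arrange that $\Lambda\ne0$. At $t=0$,
\beq
\Lambda=\int\frac{dk}{2\pi}\,\psi(k)\sum_r\Phi_re^{-ikr},\qquad
\Phi_r=\sum_ja_r(j)\int\frac{d\alpha}{2\pi}\,\phi(\alpha)e^{-i\alpha(j+r/2)} .
\eeq
Some $\spec(a_r)$ meets $I$, so we can choose $\phi$ with $\Phi_r\ne0$ for that $r$. By Eq.~\eqref{eq:short}, $|\Phi_r|\le Be^{-\kappa|r|}$ for all $r$. The function $\sum_r\Phi_re^{-ikr}$ is therefore real analytic and nonzero, and it cannot vanish on all of $I'$. A suitable $\psi$ gives $\Lambda\ne0$.

Next let $\Omega_t$ be the set of pairs $(j,x)$ with $|x-vt|\le\delta t$ and $|j+x/2|\le2t$. We have
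\beq
\partial_k\Psi=ut\cos k-x,\qquad\partial_\alpha\Psi=t\cos(\alpha/2)\sin k-(j+x/2).
\eeq
Outside $\Omega_t$ this gives $|\nabla\Psi|\ge bR$, where $R=t+|x|+|j+x/2|$, and all higher derivatives of $\Psi$ are $O(R)$. Repeated integration by parts yields $|T_{j,x}(t)|=O(R^{-N})$ for every $N$. Since $|C_{j,j'}|\le1$, the terms outside $\Omega_t$ contribute $o(1)$ to $\Lambda$.

By Parseval's identity, $\sum_{j,x}|T_{j,x}(t)|^2$ is independent of $t$. The set $\Omega_t$ has $O(t^2)$ elements, so the Cauchy--Schwarz inequality gives
\beq
0<|\Lambda|\le Bt\,\max_{\Omega_t}|C_{j,j+x}(t)|+o(1),
\eeq
which is the required bound.

\section{Estimates for the Fibonacci state}
\label{app:fib}

Here we prove Theorem~\ref{th:f}. Throughout, $t=x/v$ and $x$ is large.

\subsection{Truncation of the Fourier series}

The indicator function of $[0,\omega)$ has the Fourier series $\omega+\sum_{m\ne0}\frac{\sin\pi m\omega}{\pi m}e^{2\pi im(s-\omega/2)}$. We truncate it at $|m|\le x$. By the usual estimate for the sawtooth series, the error at $s$ is at most
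\beq
B\sum_{s_0\in\{0,\omega\}}\min\Big\{1,\frac1{x\|s-s_0\|}\Big\}.
\eeq
This error must be convolved with $K_{x,t}(l)$. The terms with $|l|>2t$ are exponentially small by Eq.~\eqref{eq:exp}. For $|l|\le2t$, Landau's bound gives $|K_{x,t}(l)|\le t^{-2/3}$. The corresponding points $s=(j-l)\omega+\theta$ are $b/t$-separated on the circle, so their errors add up to $O(\log x)$. The constant term contributes $\omega J_x(0)=0$. Hence
\beq
C_{j,j+x}(t)=\sum_{m=1}^xA_m+O(x^{-2/3}\log x).
\label{eq:trunc}
\eeq

\subsection{Bounds on the harmonics}

Write $v=2\sin\pi\beta$ with $0<\beta<1/2$, and let $\Delta_m=|v-v_m|$. Then
\beq
\Delta_m\asymp\big|\,\|m\omega\|-\beta\,\big|=\min_\pm\|m\omega\mp\beta\| .
\label{eq:Delta}
\eeq
For $m\ne m'$, the numbers $\|m\omega\|$ and $\|m'\omega\|$ differ by $\min_\pm\|(m\pm m')\omega\|\ge b/(m+m')$. In particular,
\beq
\Delta_m+\Delta_{m'}\ge\frac b{m+m'}.
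\label{eq:sep}
\eeq
By Eq.~\eqref{eq:B1}, $|A_m|\le Bx^{-1/2}w_m$, where $w_m=m^{-1}(\Delta_m+x^{-2/3})^{-1/4}$.

In a block $M\le m<2M$ the numbers $\|m\omega\|$ are $b/M$-separated. After the smallest $\Delta_m$ is removed, the $\ell$-th smallest of the others is at least $b\ell/M$. These others contribute at most $BM^{-1}\sum_{\ell\le M}(\ell/M)^{-1/4}=O(1)$ to $\sum w_m$. There are $O(\log x)$ blocks, so for any $E\subset\{1,\dots,x\}$
\beq
\sum_{m\in E}|A_m|\le Bx^{-1/2}\Big(1+\max_{m\in E}w_m\Big)\log x .
\label{eq:sum}
\eeq

For a lower bound on one harmonic, note that $\varphi_m$ increases by $\pi m\omega-\pi/2$ when $x$ increases by one. The sine of this increment has modulus $(1-v_m^2/4)^{1/2}$, which is bounded below when $v_m$ is close to $v$. Of any two consecutive values of $x$, one therefore has $|\cos\varphi_m|\ge b$. For that value, Eq.~\eqref{eq:B2} gives
\beq
|A_m|\ge b\,x^{-1/3}/m\qquad\text{if }\Delta_m\le vx^{-2/3}.
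\label{eq:one}
\eeq

\subsection{The exponents}

If $v=v_m$, Eq.~\eqref{eq:sep} shows that $w_{m'}$ is bounded for $m'\ne m$. Equations~\eqref{eq:trunc} and \eqref{eq:sum} then prove (a), and Eq.~\eqref{eq:one} gives $\gamma_j(v)=1/3$. From now on $v$ is not one of the $v_m$, and $\lambda=\lambda(v)$.

For $\lambda<\infty$ take any $\lambda_+>\max\{\lambda,4\}$. Then $\Delta_m\ge bm^{-\lambda_+}$ for all $m$, and
\beq
w_m\le B\min\big\{m^{\lambda_+/4-1},\,x^{1/6}/m\big\}\le Bx^{1/6-2/(3\lambda_+)} .
\label{eq:w}
\eeq
For $\lambda=\infty$ the last bound holds with $\lambda_+=\infty$. Equations~\eqref{eq:trunc} and \eqref{eq:sum} give $\gamma_j(v)\ge\frac13+\frac2{3\lambda_+}$. Letting $\lambda_+$ decrease proves one inequality in (b), and settles the case $\lambda\le4$.

Now let $\lambda>4$. We have $\frac14-\frac1\lambda<\frac\lambda4-1$, so for $\lambda_-\in(4,\lambda)$ and $\lambda_+$ close enough to $\lambda$,
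\beq
\frac14-\frac1{\lambda_+}<\frac{\lambda_-}4-1 .
\label{eq:choice}
\eeq
When $\lambda=\infty$, this means any $\lambda_->5$. There are infinitely many $m$ with $\Delta_m\le m^{-\lambda_-}$. For each large one, choose $x$ among the two largest integers with $vx^{-2/3}\ge m^{-\lambda_-}$, so that Eq.~\eqref{eq:one} holds. Then $x\asymp m^{3\lambda_-/2}$ and
\beq
|A_m|\ge b\,x^{-1/2}m^{\lambda_-/4-1}.
\eeq
The other harmonics fall into three ranges.
\begin{itemize}
\item For $m'\ge m^2$ we have $w_{m'}\le x^{1/6}/m^2\le Bm^{\lambda_-/4-2}$.
\item For $m<m'<m^2$, Eq.~\eqref{eq:sep} gives $\Delta_{m'}\ge b/m'$, so $w_{m'}\le B$.
\item For $m'<m$, Eq.~\eqref{eq:sep} gives $w_{m'}\le Bm^{1/4}/m'$. Together with $w_{m'}\le Bm'^{\,\lambda_+/4-1}$ when $\lambda<\infty$, this yields $w_{m'}\le Bm^{1/4-1/\lambda_+}$.
\end{itemize}
By Eqs.~\eqref{eq:sum} and \eqref{eq:choice}, their sum is $o(|A_m|)$, and so is the error in Eq.~\eqref{eq:trunc}. Hence $|C_{j,j+x}(x/v)|\ge bx^{-1/3-2/(3\lambda_-)}$ for infinitely many $x$. Letting $\lambda_-\to\lambda$ completes the proof of (b).

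\subsection{The Hausdorff dimension}

Let $W_\lambda$ be the set of $\beta$ with $\|m\omega-\beta\|<|m|^{-\lambda}$ for infinitely many $m\in\mathbb Z$. For $\lambda>1$ it has dimension $1/\lambda$ \cite{Bugeaud,ST}. We need the exact level sets, which follow from a standard argument.

The obvious covering shows that $W_\lambda$ has zero $s$-dimensional Hausdorff measure for $s>1/\lambda$. Minkowski's inhomogeneous approximation theorem \cite{Cassels} shows that $W_1$ contains all but countably many $\beta$. The mass transference principle \cite{BV} states the following for $0<s<1$. If intervals of radii $\rho_m^s\to0$ cover almost every point infinitely often, then the points covered infinitely often by the concentric intervals of radii $\rho_m$ have infinite $s$-dimensional measure in every interval. We apply it with $\rho_m=|m|^{-\lambda}$ and $s=1/\lambda$.

Removing from $W_\lambda$ the sets $W_{\lambda+1/\ell}$, $\ell\ge1$, and the countable set $\mathbb Z\omega+\mathbb Z$ does not change its $(1/\lambda)$-dimensional measure. By Eq.~\eqref{eq:Delta}, the remaining $\beta\in(0,1/2)$ have $\lambda(v)=\lambda$. Conversely, $\lambda(v)=\lambda$ implies $\beta\in W_{\lambda'}$ for all $\lambda'<\lambda$. The map $\beta\mapsto v$ is locally bi-Lipschitz, so $\{v:\lambda(v)=\lambda\}$ has dimension $1/\lambda$ in every interval. The set with $\lambda(v)=\infty$ has dimension zero and contains the dense set of the $v_m$. Finally, (b) gives $1/\lambda=(3\gamma-1)/2$, which proves (c).

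\end{document}
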